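\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Global well-posedness for KP-BBM equations]
{Global well-posedness for regularized Kadomtsev--Petviashvili equations
down to the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized KP-BBM equations of Bona, Liu and Tom, in which a
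Benjamin--Bona--Mahony regularization acts only in the direction of
propagation $x$. In two dimensions we prove global well-posedness for large
data and every power $1\le p<4$. This is the complement of the range in which
Liu and Tom found blow-up. The result holds below the conservation law, in
$L^2_yH^s_x$ for $\frac54-\frac1p<s\le1$, and the lower bound is optimal for
the existence of a smooth flow. For the physical nonlinearity $p=1$ we also
reach the endpoint $s=\frac14$, and we prove global well-posedness in three
dimensions at the optimal regularity $s=1$.
\end{abstract}

\subjclass[2020]{35Q53, 35A01, 35B45}
\keywords{KP-BBM equation, partial regularization, Strichartz estimates,
global well-posedness, rough initial data}

\maketitle

\section{Introduction}\label{sec:intro}

The generalized \emph{Kadomtsev--Petviashvili equation} (KP) with $n\in\{1,2\}$
transverse variables reads
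\begin{equation}\label{KP}
(u_t+u_x+u_{xxx}+u^pu_x)_x+\kappa\Delta_yu=0,
\qquad t\in\R,\ (x,y)\in\R\times\R^n .
\end{equation}
It describes long waves which travel along the $x$-axis and vary slowly in $y$.
The cases $\kappa=-1$ and $\kappa=1$ are called KP-I and KP-II, and $p=1$ is the
power that arises for water waves. Solutions of \eqref{KP} need not be global.
For $n=1$ and $\kappa=-1$, finite-time blow-up was shown by Saut \cite{Sa} for
powers $p\ge4$ and by Liu \cite{Liu} for powers $p\ge\frac43$. We refer to
\cite{KS} for a survey, which also covers $n=2$.

Following Benjamin, Bona and Mahony \cite{BBM}, one may replace $u_{xxx}$ by
$-u_{xxt}$ without changing the formal accuracy of the model. This gives the
\emph{KP-BBM equation}, for which we study the Cauchy problem
\begin{equation}\label{KPBBM}
\left\{
\begin{array}{l}
(u_t+u_x-u_{xxt}+f(u)_x)_x+\kappa\Delta_yu=0,\\[2pt]
u(0,x,y)=u_0(x,y).
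\end{array}
\right.
\end{equation}
Here $u$ is real-valued, $\kappa=\pm1$, and for some $p\ge1$
\begin{equation}\label{f}
f\in C^1(\R),\qquad f(0)=0,\qquad |f'(u)|\le C|u|^p .
\end{equation}
The main example is
\begin{equation}\label{mono}
f(u)=\pm\frac{u^{p+1}}{p+1},\qquad p\in\mathbb N .
\end{equation}
The natural spaces for \eqref{KPBBM} are
$\cH^s:=L^2(\R^n_y;H^s(\R_x))$, since solutions formally satisfy
\begin{equation}\label{mass}
\|u(t)\|_{\cH^1}^2=\iint(u^2+u_x^2)\,dx\,dy=\|u_0\|_{\cH^1}^2 .
\end{equation}
They also formally conserve the energy
\begin{equation}\label{energy}
E(u)=\iint\Big(\frac\kappa2|\partial_x^{-1}\nabla_yu|^2+\frac12u^2
+\int_0^uf(\tau)\,d\tau\Big)dx\,dy .
\end{equation}

Bona, Liu and Tom \cite{BLT} developed a local theory for \eqref{KPBBM} with
$n=1$. They proved global existence for sufficiently regular data under a
restriction on the power which admits $p=1$. For $n=p=1$, Saut and Tzvetkov
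\cite{ST} improved this to global well-posedness in $\cH^1$; see \cite{AT} for
a summary of both results and \cite{ZY} for a recent treatment of smooth data.
For $n=1$, $\kappa=-1$ and $f(u)_x=u^pu_x$, Liu and Tom \cite{LT} showed that
certain solutions blow up if $p\ge4$, and that slow solitary waves are unstable
if $\frac43<p<4$.

Two questions arise from these works. The first is whether the regularization,
which does not act in $y$, prevents blow-up for \emph{all} $p<4$, and whether it
does so for the physical power in three dimensions. The second is how rough the
data may be. For the one-dimensional BBM equation, Bona and Tzvetkov \cite{BT}
proved global well-posedness in $H^s(\R)$ for $s\ge0$, and showed that the flow
is not $C^2$ for $s<0$; see \cite{KK} for higher powers. For \eqref{KPBBM} we
are not aware of a global result for large data which covers the range $p<4$, or
three dimensions, or any space $\cH^s$ with $s<1$.

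At high frequencies, \eqref{KPBBM} reduces to
$u_{xxxt}=f(u)_{xx}+\kappa\Delta_yu$. For a pure power, this equation is
invariant under $u\mapsto N^{1/p}u(t,Nx,N^{3/2}y)$, which singles out the
regularity
\begin{equation}\label{sp}
s_p:=\frac{3n+2}4-\frac1p .
\end{equation}
For $n=1$ and $p=1,2,3,4$ its values are $\frac14,\frac34,\frac{11}{12},1$. Our
main result states that solutions are global down to this threshold. The space
$X^s(I)\subset C(I;\cH^s)$ appearing below is defined in Section~\ref{sec:not}.

\begin{theorem}[Two dimensions; subcritical powers]\label{thm:2d}
Let $n=1$, $\kappa=\pm1$, and let $f$ satisfy \eqref{f}. Assume that
\begin{itemize}
\item either $p=1$ and $\frac14\le s\le1$,
\item or $1<p<4$ and $\frac54-\frac1p<s\le1$.
\end{itemize}
Then for every $u_0\in\cH^s$ the problem \eqref{KPBBM} has a unique global
solution which belongs to $X^s([-T,T])$ for all $T>0$. The map
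$u_0\mapsto u$ is locally Lipschitz from $\cH^s$ to $X^s([-T,T])$. If $s=1$,
then \eqref{mass} holds for all $t\in\R$.
\end{theorem}

No condition is imposed on the size of $u_0$, on its regularity in $y$, on its
mean in $x$, or on the sign of $f$. In three dimensions the physical power has
$s_p=1$, so the conservation law lies exactly at the threshold.

\begin{theorem}[Three dimensions]\label{thm:3d}
The conclusions of Theorem~\ref{thm:2d} hold for $n=2$, $\kappa=\pm1$, $p=1$
and $s=1$.
\end{theorem}

For the nonlinearities \eqref{mono} covered by these theorems, we also show that
$H^k$-regularity persists, and that solutions of finite energy remain bounded in
the energy space (Propositions~\ref{prop:Hk} and~\ref{prop:energy}). In
particular, the instability found in \cite{LT} for $p=2,3$ does not lead to
blow-up. The next result says in which sense $s_p$ is optimal.

\begin{theorem}[Optimality of the regularity]\label{thm:sharp}
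Let $f$ be given by \eqref{mono} with $np<4$. Then the flow maps in
Theorems~\ref{thm:2d} and~\ref{thm:3d} are real analytic. If $s<s_p$ and $T>0$,
there is no $C^{p+1}$ map from a neighborhood of $0$ in $\cH^s$ to $\cH^s$ which
agrees with $u_0\mapsto u(T)$ on data in $\cH^1$.
\end{theorem}

Thus, for $p=1$ and $s\le1$, the KP-BBM equation has a smooth global flow on
$\cH^s$ if and only if $s\ge\frac14$ in two dimensions, and if and only if $s=1$
in three. For $1<p<4$ we prove only local well-posedness at the endpoint
$s=s_p$, and global existence there remains open. For the critical power $p=4$
we obtain global solutions for small data (Proposition~\ref{prop:crit}).

The proofs use only the dispersion in $y$. For each fixed frequency in $x$, the
linear flow is a Schr\"odinger group in $y$, which becomes slower as the
frequency grows. This leads to Strichartz estimates in $L^q_tL^r_yH^\sigma_x$
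with a loss of derivatives in $x$, and the loss is recovered from the
regularizing operator in front of the nonlinearity. This technique was used by
Antonelli, Arbunich and Sparber \cite{AAS} for Schr\"odinger equations with
partial off-axis variation. Here it gives the local theory and, together with
\eqref{mass}, the case $s=1$.

Most of the work concerns $s<1$. As in \cite{BT}, we compare $u$ with a small
rough solution $v$, so that $u-v\in\cH^1$. In one dimension, $H^1$ embeds into
$L^\infty$, and for $p=1$ one concludes by Gronwall's lemma. Here $\cH^1$ gives
no pointwise control. We show instead that the part of $u$ with frequencies at
most $N$ has an almost conserved $\cH^1$-norm, in the manner of \cite{Bo,CKSTT}.
The key point is a bound in $L^4_tL^\infty_{x,y}$ for this part, on a time
interval much longer than the local theory provides. We estimate frequency $M$
separately on $N/M$ subintervals, whose lengths are adapted to the solution. (For
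Strichartz estimates on frequency dependent intervals, see \cite{BGT,KT}.) Each
subinterval contributes a factor $M^{1/4}$, and summing them costs
$(N/M)^{1/4}$. The product is independent of $M$, so only a power of $\log N$ is
lost. This is why the global result reaches the local threshold.

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:disp} contains
the linear estimates. In Section~\ref{sec:CP} we develop the local theory and
treat data in $\cH^1$ or smoother. Section~\ref{sec:rough} completes the proof of
Theorem~\ref{thm:2d}. The cases $p=4$ and $s<s_p$ are discussed in
Section~\ref{sec:crit}.

\section{Basic notation and function spaces}\label{sec:not}

Throughout, either $n=1$ and $1\le p\le4$, or $n=2$ and $p=1$. Hence
$\frac14\le s_p\le1$. We put
\[
d:=3n+2,\qquad \theta:=1-\frac{np}4\ge0 .
\]
The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $f$ and
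on the exponents involved. Lebesgue norms without a subscript are taken over
$\R^{1+n}$, and $\langle\cdot,\cdot\rangle$ is the corresponding pairing.

The variables dual to $(x,y)$ are $(\xi,\eta)$. We write
$\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $\Lambda=\langle D_x\rangle$, so that
$\|g\|_{\cH^s}=\|\Lambda^sg\|_{L^2}$. The letters $M,N$ denote numbers in
$\{1,2,4,\dots\}$. The operators $P_{\le N}$ and $P_{>N}$ are the \emph{sharp}
Fourier projections onto $|\xi|\le N$ and $|\xi|>N$. We set $P_1=P_{\le1}$ and
$P_M=P_{\le M}-P_{\le M/2}$ for $M\ge2$.

The linear part of \eqref{KPBBM} generates the group
\[
S(t)=e^{-it\omega(D)},\qquad
\omega(\xi,\eta)=\frac{\xi^2+\kappa|\eta|^2}{\xi(1+\xi^2)} .
\]
It is unitary on every $\cH^s$ and preserves real-valued functions. We write
\[
\Gamma_{t_*}F(t):=-\int_{t_*}^tS(t-t')\,\partial_x\Lambda^{-2}F(t')\,dt',
\qquad \Gamma:=\Gamma_0 .
\]

\begin{definition}\label{def:adm}
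A pair $(q,r)$ is \emph{admissible} if $2<q\le\infty$, $2\le r\le\infty$ and
$\frac2q=n(\frac12-\frac1r)$. For $0\le\sigma\le1$ we define the admissible pair
$(q_\sigma,r_\sigma)$ by
\[
\frac1{q_\sigma}=\frac{n\sigma}d,\qquad
\frac1{r_\sigma}=\frac12-\frac{2\sigma}d .
\]
\end{definition}

Given a time interval $I$, we use the spaces
\begin{align*}
Y^\sigma(I)&=L^{q_\sigma}(I;L^{r_\sigma}),&
X^\sigma(I)&=C_b(I;\cH^\sigma)\cap Y^\sigma(I),\\
Z^\sigma(I)&=L^{q_{1-\sigma}'}(I;L^{r_{1-\sigma}'}),&
\cV(I)&=L^{\frac d{d-n}}(I;L^{\frac d2}).
\end{align*}
Thus $Y^0=L^\infty_tL^2$ and $Z^1=L^1_tL^2$. For $n=1$ we have
$Y^1=L^5_tL^{10}$ and $Z^0=L^{5/4}_tL^{10/9}$. By H\"older's inequality,
\begin{equation}\label{interp}
\|z\|_{Y^\sigma}\le\|z\|_{Y^0}^{1-\sigma/s}\|z\|_{Y^s}^{\sigma/s},
\qquad 0\le\sigma\le s,\quad 0<s\le1,
\end{equation}
and so $X^s\subset X^\sigma$ for $\sigma\le s$.

\begin{definition}
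Let $s_p\le s\le1$. A function $u\in X^s(I)$ is a \emph{solution} on $I$ if
\begin{equation}\label{duh}
u(t)=S(t-t_*)u(t_*)+\Gamma_{t_*}f(u)(t),\qquad t\in I,
\end{equation}
for one, and hence for every, $t_*\in I$.
\end{definition}

The estimates of the next section show that the right-hand side of \eqref{duh}
is well defined when $I$ is bounded.

\section{Dispersive properties in the transverse directions}\label{sec:disp}

\subsection{Strichartz estimates in mixed norms}

We recall the Strichartz estimates for the Schr\"odinger group on $\R^n$
\cite[Theorem 2.3.3]{Cz}. For admissible pairs $(q,r)$ and
$(\tilde q,\tilde r)$, any interval $I$ and any $t_*\in I$,
\begin{equation}\label{classical}
\begin{aligned}
\|e^{\pm it\Delta_y}\phi\|_{L^q_tL^r_y}&\lesssim\|\phi\|_{L^2_y},\\
\Big\|\int_{t_*}^te^{\pm i(t-t')\Delta_y}G(t')\,dt'\Big\|_{L^q_tL^r_y}
&\lesssim\|G\|_{L^{\tilde q'}_tL^{\tilde r'}_y}.
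\end{aligned}
\end{equation}
The following is the analogue for $S(t)$ of the mixed-norm estimates in
\cite{AAS}. We prove it by Minkowski's inequality, as is done on product spaces
in \cite{TV}.

\begin{proposition}[Strichartz estimates]\label{prop:str}
Let $(q,r)$ and $(\tilde q,\tilde r)$ be admissible and let $\sigma\in\R$. Then,
uniformly in $I$ and $t_*\in I$,
\begin{align}
\|S(t)g\|_{L^q_tL^r_yH_x^{\sigma-3/q}}&\lesssim\|g\|_{\cH^\sigma},\label{S1}\\
\|\Gamma_{t_*}F\|_{L^q_tL^r_yH_x^{\sigma-3/q}}
&\lesssim\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_yH_x^{\sigma-1+3/\tilde q}}.
\label{S2}
\end{align}
\end{proposition}

\begin{proof}
Fix $\xi\ne0$ and put $m=\xi(1+\xi^2)$. After a Fourier transform in $x$, the
operator $S(t)$ becomes
\[
S_\xi(t)=e^{-it\xi/(1+\xi^2)}\,e^{i\kappa t\Delta_y/m}.
\]
The first factor is a number of modulus one. Substituting $t=|m|\tau$ in
\eqref{classical} and using $|m|\le\langle\xi\rangle^3$, we find
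\begin{align*}
\|S_\xi(t)\phi\|_{L^q_tL^r_y}&\lesssim\langle\xi\rangle^{3/q}\|\phi\|_{L^2_y},\\
\Big\|\int_{t_*}^tS_\xi(t-t')\frac{\xi}{1+\xi^2}G(t')\,dt'\Big\|_{L^q_tL^r_y}
&\lesssim\langle\xi\rangle^{3/q+3/\tilde q-1}
\|G\|_{L^{\tilde q'}_tL^{\tilde r'}_y}.
\end{align*}
Multiply by $\langle\xi\rangle^{\sigma-3/q}$ and take the norm in $L^2_\xi$.
Since $q,r\ge2\ge\tilde q',\tilde r'$, Minkowski's inequality gives
\[
\|\cdot\|_{L^q_tL^r_yL^2_\xi}\le\|\cdot\|_{L^2_\xi L^q_tL^r_y},\qquad
\|\cdot\|_{L^2_\xi L^{\tilde q'}_tL^{\tilde r'}_y}
\le\|\cdot\|_{L^{\tilde q'}_tL^{\tilde r'}_yL^2_\xi}.
\]
Plancherel's theorem in $x$ now yields both estimates.
\end{proof}

\subsection{Estimates in Lebesgue spaces}

The pairs $(q_\sigma,r_\sigma)$ are chosen so that
$\sigma-3/q_\sigma=\frac12-1/r_\sigma<\frac12$. The Sobolev embedding on the line
and its dual therefore read
\begin{equation}\label{sob}
H^{\sigma-3/q_\sigma}(\R)\subset L^{r_\sigma}(\R),\qquad
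L^{r'_{1-\sigma}}(\R)\subset H^{\sigma-1+3/q_{1-\sigma}}(\R).
\end{equation}

\begin{corollary}\label{cor:str}
Let $\sigma,\sigma'\in[0,1]$, let $\chi=\chi(\xi)$ be bounded and measurable,
and let $z=S(t-t_*)z_*+\Gamma_{t_*}(F_1+F_2)$ on $I$. Then for every admissible
$(q,r)$,
\begin{equation}\label{S3}
\begin{aligned}
&\|\chi(D_x)z\|_{X^\sigma}+\|\chi(D_x)z\|_{L^q_tL^r_yH_x^{\sigma-3/q}}\\
&\quad\lesssim\|\chi(D_x)z_*\|_{\cH^\sigma}
+\|\chi(D_x)F_1\|_{L^1_t\cH^{\sigma-1}}
+\|\langle\xi\rangle^{\sigma-\sigma'}\chi\|_{L^\infty_\xi}\|F_2\|_{Z^{\sigma'}}.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{S4}
\|S(t-t_*)z_*+\Gamma_{t_*}F\|_{X^\sigma}
\lesssim\|z_*\|_{\cH^\sigma}+\|F\|_{Z^\sigma}.
\end{equation}
\end{corollary}

\begin{proof}
The operator $\chi(D_x)$ commutes with $S(t)$. We use \eqref{S1} for $z_*$, and
\eqref{S2} with $(\tilde q,\tilde r)=(\infty,2)$ for $F_1$. For $F_2$ we use
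\eqref{S2} with $(\tilde q,\tilde r)=(q_{1-\sigma'},r_{1-\sigma'})$, followed by
the second embedding in \eqref{sob} with $\sigma'$ in place of $\sigma$. This
bounds the mixed norm. The choices $(q,r)=(\infty,2)$ and
$(q,r)=(q_\sigma,r_\sigma)$, with the first embedding in \eqref{sob}, bound the
norm of $X^\sigma$. Continuity in time follows by approximating $F_2$ in
$Z^{\sigma'}$ with test functions.
\end{proof}

One space of potentials serves for all values of $\sigma$. As a result, the local
theory needs no fractional derivatives of the nonlinearity.

\begin{lemma}\label{lem:holder}
For $0\le\sigma\le1$,
\begin{equation}\label{holder}
\|Vz\|_{Z^\sigma(I)}\le\|V\|_{\cV(I)}\|z\|_{Y^\sigma(I)},\qquad
\big\||u|^p\big\|_{\cV(I)}\le|I|^\theta\|u\|_{Y^{s_p}(I)}^p .
\end{equation}
\end{lemma}

\begin{proof}
Both bounds are H\"older's inequality, in view of the identities
\[
\frac1{r'_{1-\sigma}}=\frac2d+\frac1{r_\sigma},\quad
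\frac1{q'_{1-\sigma}}=\frac{d-n}d+\frac1{q_\sigma},\quad
\frac2d=\frac p{r_{s_p}},\quad
\frac{d-n}d=\theta+\frac p{q_{s_p}} .\qedhere
\]
\end{proof}

\section{The Cauchy problem in the subcritical case}\label{sec:CP}

\subsection{Local theory and global well-posedness in $\cH^1$}

We begin with the linear equation satisfied by the difference of two solutions.

\begin{lemma}\label{lem:lin}
Let $I\ni t_*$ be compact, $0\le\sigma\le1$, $z_*\in\cH^\sigma$, $V\in\cV(I)$
and $F\in Z^\sigma(I)$. Then
\[
z=S(t-t_*)z_*+\Gamma_{t_*}(Vz+F)
\]
has exactly one solution in $X^0(I)$. This solution lies in $X^\sigma(I)$, where
it depends continuously on $(z_*,V,F)$.
\end{lemma}

\begin{proof}
Divide $I$ into finitely many intervals on which the $\cV$-norm of $V$ is small.
By \eqref{S4} and \eqref{holder}, on each of them the Duhamel term $Vz$ defines
an operator of norm at most $\frac12$ on both $X^0$ and $X^\sigma$. We solve by
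a Neumann series on one interval after another.
\end{proof}

\begin{proposition}\label{prop:loc}
Let $s_p\le s\le1$.
\begin{enumerate}
\item[(a)] Let $u,v\in X^s(I)$ be solutions on a compact interval $I\ni t_*$.
If $u(t_*)=v(t_*)$, then $u=v$. If $u(t_*)-v(t_*)\in\cH^1$, then
$u-v\in X^1(I)$ and $f(u)-f(v)\in L^1(I;L^2)$.
\item[(b)] Let $\theta>0$. There are $c,C>0$ such that, for every $R>0$, each
$u_0$ with $\|u_0\|_{\cH^s}\le R$ gives rise to a solution on $[-T,T]$, where
$T=cR^{-p/\theta}$, with $\|u\|_{X^s}\le CR$. The map $u_0\mapsto u$ is
Lipschitz on this ball. It is real analytic if $f$ is given by \eqref{mono}.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $f(u)-f(v)=V(u-v)$, where
\[
V=\int_0^1f'\big(v+\tau(u-v)\big)\,d\tau,\qquad |V|\lesssim|u|^p+|v|^p .
\]
Hence, by \eqref{holder}, for $0\le\sigma\le1$,
\begin{equation}\label{diff}
\|f(u)-f(v)\|_{Z^\sigma(I)}\lesssim|I|^\theta
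\big(\|u\|_{Y^{s_p}(I)}^p+\|v\|_{Y^{s_p}(I)}^p\big)\|u-v\|_{Y^\sigma(I)} .
\end{equation}
In (a) we have $V\in\cV(I)$ because $X^s\subset Y^{s_p}$, and the claims follow
from Lemma~\ref{lem:lin} and \eqref{diff} with $\sigma=1$.

For (b), estimates \eqref{S4} and \eqref{diff} with $\sigma=s$ show that
$u\mapsto S(t)u_0+\Gamma f(u)$ maps a ball of radius $CR$ in $X^s([-T,T])$ to
itself, with Lipschitz constant at most $\frac12$, as soon as $T^\theta R^p$ is
small. In the case \eqref{mono} this map is a bounded polynomial in $(u_0,u)$,
and the analytic implicit function theorem applies.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $z=S(t-t_*)z_*+\Gamma_{t_*}F$ be real-valued. If $z_*\in\cH^1$ and
$F\in L^1_tL^2$, then
\begin{equation}\label{flux}
\|z(t)\|_{\cH^1}^2=\|z_*\|_{\cH^1}^2+2\int_{t_*}^t\langle F,\partial_xz\rangle\,dt' .
\end{equation}
If $z_*\in L^2$ and $F\in Z^0$, then \eqref{flux} holds with $z,z_*$ replaced by
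$P_{\le N}z,P_{\le N}z_*$. Finally, if $g\in\cH^1$ and $f(g)\in L^2$, then
\begin{equation}\label{cancel}
\langle f(g),\partial_xg\rangle=0 .
\end{equation}
\end{lemma}

\begin{proof}
In the first case, $S(-t)z(t)$ is absolutely continuous in $\cH^1$ with
derivative $-S(-t)\partial_x\Lambda^{-2}F$. Differentiating its squared norm
gives \eqref{flux}. The second assertion follows from the first when $F$ is a
test function. It extends to $F\in Z^0$ by density: by \eqref{S3}, both
$P_{\le N}z$ and $\partial_xP_{\le N}z$ depend continuously in $X^1$ on
$F\in Z^0$, and $Y^1$ is dual to $Z^0$. For \eqref{cancel}, note that
$g(\cdot,y)\in H^1(\R)$ for almost every $y$. For such $y$, the integrand is the
$x$-derivative of a function vanishing at infinity, and Fubini's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}, and of Theorem~\ref{thm:2d} for $s=1$]
A solution $u\in X^1(I)$ on a compact interval has $f(u)\in L^1_tL^2$ by
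\eqref{diff}. Lemma~\ref{lem:flux} therefore gives \eqref{mass}. So
Proposition~\ref{prop:loc}(b) can be iterated with a fixed time step. The flow on
$[-T,T]$ is built from finitely many local flows, and inherits their regularity.
\end{proof}

\subsection{Higher order regularity and the energy space}

In this subsection $f$ is given by \eqref{mono} with $np<4$, and $u$ is the
global solution with data $u_0\in\cH^1$.

\begin{proposition}\label{prop:Hk}
If $u_0\in H^k(\R^{1+n})$ for an integer $k\ge1$, then
$u\in C(\R;H^k(\R^{1+n}))$.
\end{proposition}

\begin{proof}
Let $I=[-T,T]$. The map $h\mapsto u_0(\cdot+h)$ is of class $C^{k-1}$ from
$\R^{1+n}$ to $\cH^1$. The flow is analytic and commutes with translations, so
$h\mapsto u(\cdot\,,\cdot+h)$ is of class $C^{k-1}$ with values in $X^1(I)$.

Let $z_h$ be a difference quotient, in a coordinate direction, of a derivative
of $u$ of order $k-1$. It satisfies
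\[
z_h=S(t)z_h(0)+\Gamma(V_hz_h+F_h).
\]
If $k=1$, then $F_h=0$ and $V_h$ is the potential from the proof of
Proposition~\ref{prop:loc}, formed from $u$ and its translate. It tends to
$f'(u)$ in $\cV(I)$. If $k\ge2$, then $V_h=f'(u)$ and $F_h$ is a sum of products
of $p+1$ factors. Each factor is a translate of a derivative of $u$ of order at
most $k-1$, or a difference quotient of a derivative of order at most $k-2$.
These factors converge in $X^1(I)$, so $F_h$ converges in $Z^0(I)$ by H\"older's
inequality as in \eqref{holder}. Since $z_h(0)$ converges in $L^2$,
Lemma~\ref{lem:lin} with $\sigma=0$ shows that $z_h$ converges in $C(I;L^2)$.
\end{proof}

The energy space is $\cE=\{g\in\cH^1:\partial_x^{-1}\nabla_yg\in L^2\}$, with its
natural norm.

\begin{proposition}\label{prop:energy}
If $u_0\in\cE$, then $u\in C(\R;\cE)\cap L^\infty(\R;\cE)$ and
$E(u(t))=E(u_0)$. The map $u_0\mapsto u$ is continuous from $\cE$ to
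$C([-T,T];\cE)$.
\end{proposition}

\begin{proof}
Let $\delta=\frac12-\frac1{p+2}$. Bernstein's inequality in $x$ and the
Gagliardo--Nirenberg inequality in $y$ give
\begin{align*}
\|P_Mg\|_{L^{p+2}}
&\lesssim M^\delta\|P_Mg\|_{L^2}^{1-n\delta}\|\nabla_yP_Mg\|_{L^2}^{n\delta}\\
&\lesssim M^{(2n+1)\delta-1}\|g\|_{\cH^1}^{1-n\delta}
\|\partial_x^{-1}\nabla_yg\|_{L^2}^{n\delta}.
\end{align*}
In our cases $(2n+1)\delta<1$. Summing over $M$, we recover the well-known bound
\begin{equation}\label{GN}
\|g\|_{L^{p+2}}^{p+2}\lesssim\|g\|_{\cH^1}^{p+2-np/2}
\|\partial_x^{-1}\nabla_yg\|_{L^2}^{np/2}.
\end{equation}

Suppose first that $u_0\in\cE$ has compactly supported Fourier transform. By
Proposition~\ref{prop:Hk}, both $u$ and
\[
z:=\partial_x^{-1}\nabla_yu
=S(t)z(0)-\int_0^tS(t-t')\Lambda^{-2}\nabla_yf(u)\,dt'
\]
are continuous with values in every $H^k$, and
$u_t=-\Lambda^{-2}(u_x+f(u)_x+\kappa\operatorname{div}_yz)$. Using the unitarity
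of $S(t)$ for the first line, we compute
\begin{align*}
\frac d{dt}\Big(\frac\kappa2\|z\|_{L^2}^2+\frac12\|u\|_{L^2}^2\Big)
&=\big\langle f(u),\Lambda^{-2}(\kappa\operatorname{div}_yz+u_x)\big\rangle\\
&=-\langle f(u),u_t\rangle .
\end{align*}
So $E$ is conserved. As $np/2<2$, it follows from \eqref{mass} and \eqref{GN}
that $\|z(t)\|_{L^2}$ is bounded in terms of $\|u_0\|_\cE$, for either sign of
$\kappa$.

A general $u_0\in\cE$ is the limit in $\cE$ of such data. The corresponding
solutions are bounded in $\cE$ and converge to $u$ in $C([-T,T];\cH^1)$, hence
by \eqref{GN} also in $C([-T,T];L^{p+2})$. By weak lower semicontinuity, $u$ is
bounded in $\cE$ and $\kappa E(u(t))\le\kappa E(u_0)$. Solving from time $t$ back
to time $0$ gives the opposite inequality.

Finally, let $u_0^j\to u_0$ in $\cE$ and $t_j\to t$. Then $u^j(t_j)\to u(t)$
weakly in $\cE$ and strongly in $\cH^1\cap L^{p+2}$. The energies converge, hence
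so do the $\cE$-norms, and the convergence is strong in $\cE$. This proves both
continuity statements.
\end{proof}

\section{The Cauchy problem below the conservation law}\label{sec:rough}

In this section $n=1$, $1\le p<4$ and $s_p\le s<1$, so that
$\theta=1-\frac p4>0$. For a given $N$ we write
\[
u^\lo=P_{\le N}u,\qquad u^\hi=P_{>N}u,\qquad B=N^{1-s},
\]
and
\[
\lambda_N=1+N^{s_p-s}(1+\log_2N)^{3/4}.
\]
No implicit constant depends on $N$ or on the time interval.

\subsection{Long-time estimates for the low frequencies}

\begin{proposition}\label{prop:long}
There is $\eps_0\in(0,1]$ with the following property. Let $u\in X^s(J)$ be a
solution on $J=[t_0,t_1]$, and suppose that
\begin{equation}\label{hyp}
\sup_{t\in J}\Big(B^{-1}\|u^\lo(t)\|_{\cH^1}+\|u^\hi(t)\|_{\cH^s}\Big)\le30,
\qquad \eps:=|J|^\theta\lambda_N^p\le\eps_0 .
\end{equation}
Then
\begin{align}
\|u^\hi\|_{Y^\sigma(J)}&\lesssim N^{\sigma-s}\quad\text{for }0\le\sigma\le s,
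\label{L1}\\
\int_J\|u^\lo(t)\|_{L^\infty}^p\,dt&\lesssim\eps N,\label{L2}\\
\Big|\|u^\lo(t)\|_{\cH^1}^2-\|u^\lo(t_0)\|_{\cH^1}^2\Big|&\lesssim\eps B^2
\quad\text{for }t\in J.\label{L3}
\end{align}
\end{proposition}

\begin{proof}
The pair $(4,\infty)$ is admissible, and
$\|P_Mg\|_{L^\infty_x}\lesssim M^{1/4}\|P_Mg\|_{H_x^{1/4}}$ by Bernstein's
inequality. So for any splitting $f(u)=F_1+F_2$, any interval $I\subset J$ and
any $t_*\in I$, estimate \eqref{S3} with $\sigma=1$ and $\sigma'=0$ gives
\begin{equation}\label{short}
\begin{aligned}
\|P_Mu\|_{L^4(I;L^\infty)}\lesssim M^{1/4}\Big(&\|P_Mu(t_*)\|_{\cH^1}
+\|P_MF_1\|_{L^1(I;L^2)}\\
&+M\|F_2\|_{Z^0(I)}\Big).
\end{aligned}
\end{equation}
Since $f(u)\in Z^0(J)$, this shows in particular that
\[
\alpha(t):=N^{-1}\|u^\lo(t)\|_{L^\infty}^p
\]
is integrable on $J$. It suffices to prove the proposition under the additional
assumption
\begin{equation}\label{boot}
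\int_J\alpha(t)\,dt\le1 .
\end{equation}
Indeed, \eqref{hyp} passes to the subintervals $[t_0,t]$. If $\eps_0$ is small,
\eqref{L2} on these subintervals shows that the continuous function
$t\mapsto\int_{t_0}^t\alpha$ never takes the value $1$.

\smallskip
Step 1 (Splitting the nonlinearity): We put
\[
F_2=\one_{\{|u^\hi|>|u^\lo|\}}\big(f(u)-f(u^\lo)\big),\qquad F_1=f(u)-F_2 .
\]
By \eqref{f},
\[
|F_1-f(u^\lo)|\lesssim|u^\lo|^p|u^\hi|,\qquad |F_2|\lesssim|u^\hi|^{p+1}.
\]
Assumption \eqref{hyp} gives $\|u^\lo\|_{\cH^1}\lesssim B$ and
$\|u^\hi\|_{L^2}\lesssim N^{-s}=B/N$. With the chain rule we obtain, for almost
every $t$,
\begin{equation}\label{F1a}
\|f(u^\lo)\|_{\cH^1}\lesssim N\alpha B,\qquad
\|F_1-f(u^\lo)\|_{L^2}\lesssim\alpha B ,
\end{equation}
and therefore
\begin{equation}\label{F1b}
N^{-1}\|P_{\le N}F_1\|_{\cH^1}+\|P_{>N}F_1\|_{L^2}\lesssim\alpha B .
\end{equation}

\smallskip
Step 2 (High frequencies): Let $h(t)=\|u^\hi\|_{Y^s([t_0,t])}$. This is finite
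by Corollary~\ref{cor:str}, since $f(u)\in Z^s(J)$. It is continuous and vanishes
at $t_0$, since $q_s<\infty$. By \eqref{F1b} and \eqref{boot},
\[
\|P_{>N}F_1\|_{L^1(J;\cH^{s-1})}\lesssim N^{s-1}B=1 .
\]
By \eqref{interp}, we have $\|u^\hi\|_{Y^{s_p}([t_0,t])}\lesssim1+h(t)$. Thus
\eqref{S3} with $\sigma=\sigma'=s$ and \eqref{holder} yield
\[
h(t)\le C+C|J|^\theta(1+h(t))^ph(t).
\]
As $|J|^\theta\le\eps_0$, continuity implies $h\le2C$ if $\eps_0$ is small.
Interpolating with $\|u^\hi\|_{Y^0}\lesssim N^{-s}$ by \eqref{interp} proves
\eqref{L1}. In particular $\|u^\hi\|_{Y^{s_p}(J)}\lesssim1$, and \eqref{holder}
with $\sigma=0$ gives
\begin{equation}\label{F2}
\|F_2\|_{Z^0(J)}\lesssim|J|^\theta N^{-s}\le\eps B/N .
\end{equation}

\smallskip
Step 3 (Low frequencies): We introduce on $J$ the measure
\[
d\nu=\beta(t)\,dt,\qquad\beta(t)=|J|^{-1}+\alpha(t).
\]
By \eqref{boot}, $1\le\nu(J)\le2$. For $M\le N$ let
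\[
c_M(t)=\|P_Mu(t)\|_{\cH^1}+\frac M{N\beta(t)}\|P_MF_1(t)\|_{L^2}.
\]
Orthogonality, \eqref{hyp} and \eqref{F1b} show that for almost every $t$,
\begin{equation}\label{cM}
\sum_{M\le N}c_M(t)^2\lesssim\|u^\lo\|_{\cH^1}^2
+\frac{\|P_{\le N}F_1\|_{\cH^1}^2}{N^2\beta^2}\lesssim B^2 .
\end{equation}

Fix $M\le N$ and divide $J$ into $N/M$ consecutive intervals $I$ of equal
$\nu$-measure. Then $M/N\le\nu(I)\le2M/N$. In each $I$ choose a time $t_*$ at
which $\|P_Mu\|_{\cH^1}$ is minimal. This gives
\[
\|P_Mu(t_*)\|_{\cH^1}+\|P_MF_1\|_{L^1(I;L^2)}
\le\Big(\frac1{\nu(I)}+\frac NM\Big)\int_Ic_M\,d\nu
\le\frac3{\nu(I)}\int_Ic_M\,d\nu .
\]
We insert this into \eqref{short} and take the fourth power. By Jensen's
inequality and $M/\nu(I)\le N$,
\[
\|P_Mu\|_{L^4(I;L^\infty)}^4\lesssim N\int_Ic_M^4\,d\nu+M^5\|F_2\|_{Z^0(I)}^4 .
\]
The time exponent of $Z^0$ is $\frac54\le4$, so
$\sum_I\|F_2\|_{Z^0(I)}^4\le\|F_2\|_{Z^0(J)}^4$. We sum first over $I$ and then
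over $M$. In view of \eqref{cM} and \eqref{F2},
\[
\sum_{M\le N}\|P_Mu\|_{L^4(J;L^\infty)}^4
\lesssim N\int_J\Big(\sum_{M\le N}c_M^2\Big)^2d\nu+N^5\|F_2\|_{Z^0(J)}^4
\lesssim NB^4 .
\]
The sum has $1+\log_2N$ terms, and $N^{1/4}B=N^{1/p}N^{s_p-s}$. Hence H\"older's
inequality gives
\[
\|u^\lo\|_{L^4(J;L^\infty)}\lesssim(1+\log_2N)^{3/4}N^{1/4}B\le\lambda_NN^{1/p}.
\]
Now \eqref{L2} follows, because
$\int_J\|u^\lo\|_{L^\infty}^p\,dt\le|J|^\theta\|u^\lo\|_{L^4(J;L^\infty)}^p$.

\smallskip
Step 4 (Almost conservation): We apply \eqref{S3} with
$\chi=i\xi\one_{\{|\xi|\le N\}}$, $\sigma=1$ and $\sigma'=0$. By \eqref{hyp},
\eqref{F1b}, \eqref{boot} and \eqref{F2},
\[
\|\partial_xu^\lo\|_{Y^1(J)}\lesssim N\|u^\lo(t_0)\|_{\cH^1}
+\|P_{\le N}F_1\|_{L^1(J;\cH^1)}+N^2\|F_2\|_{Z^0(J)}\lesssim NB .
\]
By Lemma~\ref{lem:flux}, including \eqref{cancel} for $g=u^\lo$, the left-hand
side of \eqref{L3} equals
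\[
2\,\Big|\int_{t_0}^t\big\langle F_1-f(u^\lo)+F_2,\,\partial_xu^\lo\big\rangle\,dt'\Big| .
\]
By \eqref{F1a}, \eqref{L2} and \eqref{F2}, this is at most a constant times
\[
B^2\int_J\alpha\,dt+\|F_2\|_{Z^0(J)}\|\partial_xu^\lo\|_{Y^1(J)}
\lesssim\eps B^2 .\qedhere
\]
\end{proof}

\subsection{Global existence}

We now bound the growth of the difference between $u$ and a small solution.

\begin{lemma}\label{lem:step}
There is $\eps_1\in(0,\eps_0]$ with the following property. Let $u,v\in X^s(J)$
be solutions on $J=[t_0,t_1]$, put $w=u-v$, and suppose that
\[
\sup_{t\in J}\|v(t)\|_{\cH^s}\le1,\qquad \|w(t_0)\|_{\cH^1}\le B,\qquad
\eps:=|J|^\theta\lambda_N^p\le\eps_1 .
\]
Then $\sup_{t\in J}\|w(t)\|_{\cH^1}\le10B$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:loc}(a), $w$ is continuous in $\cH^1$. So we may assume
that $\|w\|_{\cH^1}\le10B$ on $J$, and it suffices to improve this to $8B$. We
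have $\|v^\lo\|_{\cH^1}\le2B$ and $\|w^\hi\|_{\cH^s}\le10$ on $J$. Therefore both
$u$ and $v$ satisfy \eqref{hyp}.

Since $\|u^\lo(t_0)\|_{\cH^1}\le3B$, estimate \eqref{L3} gives
$\|u^\lo\|_{\cH^1}\le4B$ on $J$ if $\eps_1$ is small. Hence
\begin{equation}\label{wlo}
\|w^\lo(t)\|_{\cH^1}\le6B,\qquad t\in J .
\end{equation}

For the high frequencies, put $\Xi=\|P_{>N}(f(u)-f(v))\|_{L^1(J;L^2)}$, which is
finite by Proposition~\ref{prop:loc}(a). Duhamel's formula and \eqref{S3} give
\begin{equation}\label{whi}
\sup_{t\in J}\|w^\hi(t)\|_{\cH^1}\le B+\Xi,\qquad
\|w^\hi\|_{Y^1(J)}\lesssim B+\Xi .
\end{equation}
We write $f(u)=f(u^\lo)+f(u^\hi)+R_u$, and likewise for $v$. By \eqref{f},
\[
|R_u|\lesssim|u^\lo|^p|u^\hi|+|u^\lo||u^\hi|^p .
\]
As in \eqref{F1a}, it follows from \eqref{L2} that
\[
\|P_{>N}f(u^\lo)\|_{L^1(J;L^2)}+\big\||u^\lo|^pu^\hi\big\|_{L^1(J;L^2)}
\lesssim\eps B .
\]
For the other part of $R_u$, let $\sigma=\frac54(1-\frac1p)\in[0,s_p]$. Then
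$r_\sigma=2p$ and $q_\sigma=4p'\ge pp'$. Since $|J|\le1$, estimates \eqref{L1}
and \eqref{L2} yield
\begin{align*}
\big\|u^\lo|u^\hi|^p\big\|_{L^1(J;L^2)}
&\le\|u^\lo\|_{L^p(J;L^\infty)}\|u^\hi\|_{Y^\sigma(J)}^p\\
&\lesssim(\eps N)^{1/p}N^{p(\sigma-s)}
=\eps^{1/p}N^{(p-1)(s_p-s)}B\le\eps^{1/p}B .
\end{align*}
The same bounds hold for $v$. Finally, by \eqref{diff}, \eqref{L1} and
\eqref{whi},
\[
\|f(u^\hi)-f(v^\hi)\|_{L^1(J;L^2)}\lesssim|J|^\theta\|w^\hi\|_{Y^1(J)}
\lesssim\eps(B+\Xi).
\]
Altogether $\Xi\lesssim\eps^{1/p}B+\eps\,\Xi$, so $\Xi\le B$ if $\eps_1$ is
small. With \eqref{wlo} and \eqref{whi}, this gives $\|w\|_{\cH^1}\le8B$ on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d} for $s<1$]
By the symmetry $(t,x)\mapsto(-t,-x)$ we may restrict to $t\ge0$. Let $u$ be the
maximal solution given by Proposition~\ref{prop:loc}, defined on $[0,T^*)$, and
suppose that $T^*<\infty$. Then $\|u(t)\|_{\cH^s}\to\infty$ as $t\to T^*$.

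Let $v$ be the solution with data $P_{>K}u_0$. These data tend to zero in
$\cH^s$ as $K\to\infty$. By Proposition~\ref{prop:loc}(b), we can fix $K$ so that
$v$ exists on $[0,T^*]$ and satisfies $\|v(t)\|_{\cH^s}\le1$ there. The
difference $w=u-v$ has $w(0)=P_{\le K}u_0\in\cH^1$.

Choose powers of two $N_0$ and $Q$ with $N_0^{1-s}\ge\|w(0)\|_{\cH^1}$ and
$Q^{1-s}\ge10$. We define
\[
N_j=Q^jN_0,\qquad \tau_j=\big(\eps_1\lambda_{N_j}^{-p}\big)^{1/\theta},\qquad
T_j=\sum_{i<j}\tau_i .
\]
Applying Lemma~\ref{lem:step} with $N=N_j$ from time $T_j$ onwards, we obtain by
induction that
\[
\|w(t)\|_{\cH^1}\le N_j^{1-s}\qquad\text{for }t\in[0,T_j]\cap[0,T^*).
\]
If $s>s_p$, then $\lambda_N$ is bounded, and so $\inf_j\tau_j>0$. If $p=1$ and
$s=\frac14$, then $\theta=\frac34$, and so
\[
\tau_j\gtrsim\frac1{1+\log_2N_0+j\log_2Q}.
\]
In both cases $\sum_j\tau_j=\infty$. Hence $T_j>T^*$ for some $j$, and
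$\|u(t)\|_{\cH^s}\le1+N_j^{1-s}$ on $[0,T^*)$. This is a contradiction, so $u$ is
global.

Uniqueness is contained in Proposition~\ref{prop:loc}(a). Since $u$ is bounded in
$\cH^s$ on $[-T,T]$, finitely many applications of
Proposition~\ref{prop:loc}(b) show that the flow on $[-T,T]$ is Lipschitz near
$u_0$, and analytic in the case \eqref{mono}.
\end{proof}

\begin{remark}
The endpoint argument rests on the divergence of the harmonic series, like the
logarithmic Gronwall argument of Brezis and Gallou\"et \cite{BG}. See \cite{Fo}
for an almost conservation argument with logarithmic losses for the BBM equation.
For $p>1$ and $s=s_p$, our time steps are of size $j^{-3p/(4-p)}$. They are
summable, which is why Theorem~\ref{thm:2d} excludes that case.
\end{remark}

\section{The critical power and the case of very rough data}\label{sec:crit}

\subsection{The critical power}

For $n=1$ and $p=4$ we have $s_p=1$ and $\theta=0$. The estimate \eqref{diff}
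then contains no power of $|I|$, and \eqref{mass} no longer controls the time of
existence. The method of Cazenave and Weissler \cite{CW} gives the following.

\begin{proposition}\label{prop:crit}
Let $n=1$, $p=4$ and $u_0\in\cH^1$. Then for some $T>0$ there is a unique
solution $u\in X^1([-T,T])$, and it satisfies \eqref{mass}. If
$\|u_0\|_{\cH^1}$ is small, then $u$ extends to a solution in $X^1(\R)$, and
$S(-t)u(t)$ converges in $\cH^1$ as $t\to\pm\infty$.
\end{proposition}

\begin{proof}
The constants in \eqref{S4} and \eqref{diff} do not depend on $I$. So there is
$\delta>0$ such that $u\mapsto S(t)u_0+\Gamma f(u)$ is a contraction on the ball
of radius $2\delta$ in $Y^1(I)$ whenever $\|S(t)u_0\|_{Y^1(I)}\le\delta$. Since
$\|S(t)u_0\|_{L^5(\R;L^{10})}\lesssim\|u_0\|_{\cH^1}$, this condition holds for a
short interval $I\ni0$, and for $I=\R$ if the data are small. The fixed point
has $f(u)\in L^1(I;L^2)$. This implies that $u\in X^1(I)$ and, if $I=\R$, that
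$S(-t)u(t)$ converges. Uniqueness and \eqref{mass} follow from
Proposition~\ref{prop:loc}(a) and Lemma~\ref{lem:flux}.
\end{proof}

\subsection{Data below the critical regularity}

As in \cite{BT}, we show that the first nonlinear term in the Taylor expansion of
the flow is unbounded.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Analyticity was proved above. Let $s<s_p$ and $T>0$. In this proof, constants may
depend on $T$. For $\phi\in\cH^1$ and $\delta\to0$,
Proposition~\ref{prop:loc}(b) and \eqref{diff} show that the solution with data
$\delta\phi$ equals
\[
\delta S(t)\phi+\delta^{p+1}\Gamma f(S(\cdot)\phi)+O(|\delta|^{2p+1})
\qquad\text{in }X^1([0,T]).
\]
If a $C^{p+1}$ map as in the statement existed, Taylor's formula would imply
\begin{equation}\label{taylor}
\|\Gamma f(S(\cdot)\phi)(T)\|_{\cH^s}\le C\|\phi\|_{\cH^s}^{p+1}
\qquad\text{for all }\phi\in\cH^1 .
\end{equation}

We test this with the real-valued function $\phi$ given by
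\[
\widehat\phi=\one_{D}+\one_{-D},\qquad
D=\{(\xi,\eta):N\le\xi\le2N,\ |\eta|\le cN^{3/2}\}.
\]
On the set where $|\xi|\ge N$ and $|\eta|\le(p+1)cN^{3/2}$, we have
$|\omega|\le N^{-1}+(p+1)^2c^2$. We fix $c$ so small that
$(p+1)T|\omega|\le1$ on this set for all large $N$. Up to a nonzero constant,
the Fourier transform of $\Gamma f(S(\cdot)\phi)(T)$ at $\zeta=(\xi,\eta)$ is
\[
\frac\xi{1+\xi^2}\int_0^T\int_{\zeta_1+\dots+\zeta_{p+1}=\zeta}
e^{-i(T-t)\omega(\zeta)-it\sum_j\omega(\zeta_j)}
\prod_{j=1}^{p+1}\widehat\phi(\zeta_j)\;d\zeta_1\cdots d\zeta_p\,dt .
\]
For $\zeta\in(p+1)D$ the phase has modulus at most $1$, so the exponential has
real part at least $\frac12$. On that set, the modulus of the whole expression is
therefore at least a constant times $N^{-1}\Psi(\zeta)$, where $\Psi$ is the
convolution of $p+1$ copies of $\one_D$.

Since $D$ is convex, $\Psi$ is supported in $(p+1)D$. Its integral is
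$|D|^{p+1}$, so $\|\Psi\|_{L^2}\gtrsim|D|^{p+1/2}$ by the Cauchy--Schwarz
inequality. As $|D|$ is a constant multiple of $N^{d/2}$, we obtain
\[
\frac{\|\Gamma f(S(\cdot)\phi)(T)\|_{\cH^s}}{\|\phi\|_{\cH^s}^{p+1}}
\gtrsim\frac{N^{s-1}|D|^{p+1/2}}{N^{(p+1)s}|D|^{(p+1)/2}}
\gtrsim N^{p(s_p-s)} .
\]
This contradicts \eqref{taylor} as $N\to\infty$.
\end{proof}

\end{document}
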